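\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Wn}{\mathcal W^{\|\cdot\|}}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Sharp dimension-free Lindeberg bounds\\ in the multivariate central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the largest possible Wasserstein $1$-distance between a standardized sum of independent random vectors and the normal law, given the distribution of the sizes of the summands. The answer is an Orlicz norm which improves on both the third and the fourth moment bounds. The upper estimate extends to all Wasserstein $p$-distances and all covariance matrices. We also prove a Lindeberg bound with an absolute constant for transport in an arbitrary norm, and we remove the factor $\log d$ from Rai\v c's abstract theorem on size and zero biassing.
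\end{abstract}

\section{Introduction}

A quantitative central limit theorem compares a sum $W=\sum_i X_i$ of independent centred random vectors in $\R^d$, normalized so that $\Var(W)=I_d$, with a standard normal vector $Z$. When $d$ is large, the dependence of the error on $d$ matters as much as its dependence on the number of summands. Here the error is measured by
\[
 \W_1(W,Z)=\sup\bigl\{|\E f(W)-\E f(Z)| : f \text{ is $1$-Lipschitz}\bigr\},
\]
and more generally by the Wasserstein distances $\W_p$.

On the line, Rio~\cite{Rio} showed that $\W_p^p\le C_p\sum_i\E|X_i|^{p+2}$ for $1\le p\le2$, and Bobkov~\cite{Bob} extended this to all $p$. In higher dimensions, Rai\v c~\cite{Rai} proved an abstract theorem by Stein's method and deduced from it that
\begin{equation}\label{eq:raic}
 \W_1(W,Z)\le\sum_i\E\Bigl[|X_i|^2\min\bigl\{4.5,\ (11.1+0.83\log d)|X_i|\bigr\}\Bigr].
\end{equation}
Zhang and Xie~\cite{ZX} have applied the abstract theorem to locally dependent sums and Markov chains. According to a personal communication of Rai\v c reported in \cite{FSWW}, the logarithm can be removed from the third moment bound for independent summands. We do not claim that fact as new.

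A second line of work uses fourth moments. Improving results of Zhai~\cite{Zhai}, Eldan, Mikulincer and Zhai~\cite{EMZ} and Bonis~\cite{Bon}, Fang, Su, Wang and Wang~\cite{FSWW} recently proved
\begin{equation}\label{eq:fourth}
 \W_2(W,Z)\le C\Bigl(\sum_i\E|X_i|^4\Bigr)^{1/2},
\end{equation}
with versions for $p\ge2$ and general covariance. Ruan~\cite{Ruan} gave a coordinatewise refinement. Cai and Fang~\cite{CF} obtained third moment $\W_p$ bounds for self-normalized sums, and Fang, Koike and Su~\cite{FKS} treated martingales. Neither of \eqref{eq:raic} and \eqref{eq:fourth} implies the other. The first loses a factor of at least $\sqrt d$ when all summands have the same length, and the second is useless for heavy tails.

This paper finds the optimal bound of this kind. Let $\Lambda$ be the positive solution of
\begin{equation}\label{eq:Lambda}
 \sum_i\E\Bigl[|X_i|^2\min\Bigl\{\frac{|X_i|\wedge1}{\Lambda},\ \frac{|X_i|^2\wedge1}{\Lambda^2}\Bigr\}\Bigr]=1 .
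\end{equation}
We prove that $\W_1(W,Z)\le C\Lambda$ with an absolute constant $C$. We also prove that this order is attained in every dimension and for every distribution of the sizes of the summands (Theorem~\ref{th:opt}). The same estimate holds for all $\W_p$, up to a term which involves only summands longer than $1$ (Theorem~\ref{th:hilbert}). In particular, Rio's inequality holds in $\R^d$ with a constant independent of $d$.

Two further results strengthen \cite{Rai} in other directions. Theorem~\ref{th:norm} extends \eqref{eq:raic} to every norm and every covariance matrix, with $6.5$ in place of $11.1+0.83\log d$. Theorem~\ref{th:abstract} removes the logarithm from the abstract theorem, where no independence is assumed.

The proofs use several earlier ideas. Theorem~\ref{th:abstract} follows the self-bounding argument of \cite{Rai}, with a smoothing adapted to the problem in place of the isotropic one. Theorem~\ref{th:norm} uses an interpolation which creates a normal component while keeping third moments fixed. Multipliers matching third moments are familiar from the bootstrap; see Mammen~\cite{Mam} and Zhilova~\cite{Zhi}. For Theorem~\ref{th:hilbert}, we first replace the small parts of the summands by a normal vector and then use it to smooth the large parts. This two-step scheme, including the form of the truncation, is that of Cai and Fang~\cite{CF}. The first step uses the F\"ollmer coupling and Bessel's inequality as in \cite{FSWW}. We carry it out conditionally, and we replace the Hermite expansion of Bonis~\cite{Bon} by an exact identity based on the acceptance rule of Barker~\cite{Bar}.

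\section{Notation, assumptions and general results}

We use the following notation.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $\partial_x$ is the derivative along the vector $x$, and $Z$ is a standard normal vector in $\R^d$.
\item $\|\cdot\|$ is a second norm on $\R^d$. We put $\|U\|_{L^p}=(\E\|U\|^p)^{1/p}$, and $\Wn_p(U,V)$ is the infimum of $\|U-V\|_{L^p}$ over all couplings. The superscript is dropped when $\|\cdot\|=|\cdot|$.
\item $\varphi(u)=\min\{u,u^2\}$ and $h(x)=\|x\|/\max\{1,|x|\}$.
\item $c$ and $C$ are positive absolute constants, and $C_p$ depends only on $p$. They may change from line to line.
\end{itemize}

We begin with the framework of \cite{Rai}. It involves integrable random vectors $V_\xi$ indexed by a measurable space $\Xi$, a measure $\breve\mu$ on $\Xi$ with values in the $d\times d$ matrices, and $\R^d$-valued measures $\nu_\xi$ on $\Xi$. The law of $V_\xi$ and the measure $\nu_\xi$ depend measurably on $\xi$. In the last two assumptions below, $f$ ranges over the $C^1$ functions with bounded gradient.
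\begin{description}
\item[(St)] $\E|W|^2<\infty$, $\E W=0$ and $\Var(W)=I_d$.
\item[(Z)] $\E[f(W)W]=\int_\Xi\breve\mu(d\xi)\,\E\nabla f(V_\xi)$.
\item[(Px)] $\E f(W)-\E f(V_\xi)=\int_\Xi\langle\E\nabla f(V_\eta),\nu_\xi(d\eta)\rangle$ for every $\xi$.
\end{description}
Put $\beta_1^{(\xi)}=|\nu_\xi|(\Xi)$ and $\beta_2^{(\xi)}=\int\beta_1^{(\eta)}|\nu_\xi|(d\eta)$. Let $|\breve\mu|_\wedge$ be the total variation of $\breve\mu$ with respect to the projective (that is, nuclear) norm.

\begin{theorem}\label{th:abstract}
Under {\rm(St)}, {\rm(Z)} and {\rm(Px)},
\[
 \W_1(W,Z)\le C\int_\Xi\min\Bigl\{1,\ \beta_1^{(\xi)}+\sqrt{\beta_2^{(\xi)}}\Bigr\}\,|\breve\mu|_\wedge(d\xi).
\]
\end{theorem}

\begin{remark}
In \cite{Rai}, $\beta_1^{(\xi)}$ carries the factor $3.58+0.55\log d$. The size bias theorem of that paper is deduced there from the zero bias one, so it loses its logarithm as well.
\end{remark}

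The remaining results concern the following setting.
\begin{description}
\item[(Ind)] $W=\sum_iX_i$ is a finite or countable sum of independent centred random vectors with $\sum_i\Var(X_i)=I_d$.
\end{description}

\begin{theorem}\label{th:norm}
Under {\rm(Ind)}, for every norm $\|\cdot\|$,
\[
 \Wn_1(W,Z)\le\sum_i\E\Bigl[\|X_i\|\,|X_i|\min\bigl\{4.5,\ 6.5\,|X_i|\bigr\}\Bigr].
\]
\end{theorem}

\begin{theorem}\label{th:hilbert}
Assume {\rm(Ind)} and let $\|\cdot\|$ come from an inner product. Put $\sigma_i^2=1\wedge\E|X_i|^2$ and $w_i=|X_i|^2+\sigma_i^2$. Suppose that $\lambda>0$ satisfies
\begin{equation}\label{eq:hyp}
 \sum_i\E\bigl[w_i\,\varphi(h(X_i)/\lambda)\bigr]\le1 .
\end{equation}
Then, for every $1\le p<\infty$,
\[
 \Wn_p(W,Z)\le C_p(\lambda+T_p),\qquad
 T_p^p:=\sum_i\E\bigl[\|X_i\|^p;\ |X_i|>1,\ \|X_i\|>\lambda\bigr].
\]
Moreover $T_1\le\lambda$, so that $\Wn_1(W,Z)\le C\lambda$.
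\end{theorem}

\begin{remark}
The normalization in (Ind) is no restriction. If $\Var(W)=\Sigma$ is invertible, apply the theorems to the vectors $\Sigma^{-1/2}X_i$ and the norm $\|\Sigma^{1/2}\cdot\|$. They then hold with $Z\sim N(0,\Sigma)$ and with $|x|$ read as $|\Sigma^{-1/2}x|$. For example, for every norm,
\[
 \Wn_1\bigl(W,N(0,\Sigma)\bigr)\le6.5\sum_i\E\bigl[\|X_i\|\,\langle X_i,\Sigma^{-1}X_i\rangle\bigr].
\]
For singular $\Sigma$, one works in its range.
\end{remark}

The three theorems are proved in Section~\ref{sc:proofs}.

\section{Application: the exact order of the Euclidean distance}

\subsection{Upper bounds}

Equation \eqref{eq:Lambda} reads $\sum_i\E[|X_i|^2\varphi((|X_i|\wedge1)/\Lambda)]=1$. Its left hand side decreases continuously from $\infty$ to $0$ as $\Lambda$ grows, so the solution exists and is unique.

\begin{corollary}\label{co:eucl}
Under {\rm(Ind)}, we have $\W_1(W,Z)\le C\Lambda$ and, for every $p\ge1$,
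\[
 \W_p(W,Z)\le C_p\Bigl[\Lambda+\Bigl(\sum_i\E\bigl[|X_i|^p;\,|X_i|>1\bigr]\Bigr)^{1/p}\Bigr].
\]
In particular, for $1\le p\le2$,
\begin{equation}\label{eq:rio}
 \W_p(W,Z)^p\le C_p\sum_i\E\bigl[|X_i|^2\min\{1,|X_i|^p\}\bigr].
\end{equation}
\end{corollary}

\begin{proof}
Now $h(x)=|x|\wedge1$. Increasing functions of $|X_i|$ are positively correlated, so
\[
 \sigma_i^2\,\E\varphi(h(X_i)/\lambda)\le\E\bigl[|X_i|^2\varphi(h(X_i)/\lambda)\bigr].
\]
Since $\varphi(u/2)\le\varphi(u)/2$, condition \eqref{eq:hyp} holds with $\lambda=2\Lambda$. For $1\le p\le2$ we have $\varphi(u)\le u^p$. Hence $\Lambda^p$ is at most the sum in \eqref{eq:rio}, and so is $\sum_i\E[|X_i|^p;|X_i|>1]$.
\end{proof}

The cases $p=1$ and $p=2$ of \eqref{eq:rio} give \eqref{eq:raic} without the logarithm and \eqref{eq:fourth}, up to constants. More generally, \eqref{eq:Lambda} shows that for every $r>0$,
\begin{equation}\label{eq:split}
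 \Lambda\le2\max\Bigl\{\Bigl(\sum_i\E\bigl[|X_i|^4;|X_i|\le r\bigr]\Bigr)^{1/2},\ \sum_i\E\bigl[|X_i|^3;|X_i|>r\bigr]\Bigr\}.
\end{equation}

\begin{example}
Let $X_1,\dots,X_n$ be independent copies of $\zeta/\sqrt n$, where $\E\zeta=0$ and $\Var(\zeta)=I_d$.

(a) Suppose that $\E|\zeta_1|^3<\infty=\E\zeta_1^4$ and that the other coordinates are random signs. The third moment bound is of order at least $d^{3/2}/\sqrt n$, and the fourth moment bound is infinite. Taking $r=\sqrt{2d/n}$ in \eqref{eq:split} gives $\W_1(W,Z)\le C(d+\E|\zeta_1|^3)/\sqrt n$.

(b) For $p>1$, Corollary~\ref{co:eucl} gives $\W_p(W,Z)=O(n^{-1/2})$ as soon as $\Pp(|\zeta|>r)=O(r^{-p-2})$. A finite moment of order $p+2$ is not needed.
\end{example}

\subsection{Optimality}

Let $m$ be a measure on $(0,\infty)$ of total mass $d$. Denote by $\mathcal C(m)$ the class of all families satisfying (Ind) and
\[
 \sum_i\E\bigl[|X_i|^2;\,|X_i|>r\bigr]\le m\bigl((r,\infty)\bigr)\qquad\text{for all }r>0 .
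\]
Define $\Lambda(m)$ by $\int\varphi((r\wedge1)/\Lambda(m))\,m(dr)=1$. Every family satisfying (Ind) belongs to $\mathcal C(m)$ for the measure $m=\sum_i\E[|X_i|^2;|X_i|\in\cdot\,]$, and for this measure $\Lambda(m)=\Lambda$.

\begin{theorem}\label{th:opt}
For every $d$ and every $m$,
\[
 c\,\Lambda(m)\le\sup_{\mathcal C(m)}\W_1(W,Z)\le C\,\Lambda(m).
\]
If $m$ is carried by $(0,1]$, the same holds for every $\W_p$, with $C_p$ in place of $C$.
\end{theorem}

\begin{proof}
Each family in $\mathcal C(m)$ has $\Lambda\le\Lambda(m)$, so the upper bounds follow from Corollary~\ref{co:eucl}. Since $\W_p\ge\W_1$, it remains to bound $\W_1$ from below.

Let $q$ be a non-increasing function on $(0,d)$ which carries Lebesgue measure to $m$. Put $a_j=\int_{j-1}^j(q\wedge1)$ and $a=(a_1,\dots,a_d)$. For $j\ge2$ we have $q\wedge1\le a_{j-1}$ on $(j-1,j)$. Using $\varphi(u)\le u$ on $(0,1)$ and $\varphi(u)\le u^2$ on $(1,d)$, we get $\int_0^d\varphi((q\wedge1)/(2|a|))\le\frac12+\frac14$. Hence $\Lambda(m)\le2|a|$.

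For $k\in\mathbb Z$, let $\pi_{jk}$ be the Lebesgue measure of $\{u\in(j-1,j):2^k\le q(u)<2^{k+1}\}$. Fix $\varepsilon>0$. Whenever $\pi_{jk}>0$, choose an integer $n_{jk}$ and $\rho_{jk}\in(0,\varepsilon)$ with $n_{jk}\rho_{jk}(1-\rho_{jk})4^k=\pi_{jk}$. Take $n_{jk}$ independent summands distributed as $2^k(B-\rho_{jk})e_j$, where $B$ is Bernoulli with mean $\rho_{jk}$ and $e_j$ is the $j$th coordinate vector. The resulting family is in $\mathcal C(m)$.

Let $\varepsilon\to0$. The Poisson limit theorem applies to each $k$, and the terms with large $|k|$ have uniformly small total variance. Therefore the $j$th coordinate of $W$ satisfies
\[
 \E e^{\mathrm iW_j}\to e^{-1/2+z_j},\qquad z_j=\sum_k\pi_{jk}z(2^k),\qquad
 z(r)=\frac12+\frac{e^{\mathrm ir}-1-\mathrm ir}{r^2}.
\]
Both $\operatorname{Re}z(r)$ and $-\operatorname{Im}z(r)$ lie in $[0,\frac12]$. Their sum is continuous and positive, behaves like $r/6$ at $0$, and tends to $\frac12$ at infinity. So it is at least $c(r\wedge1)$, and $ca_j\le|z_j|\le1$.

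For $|z|\le1$ we have $|e^z-1|\ge(3-e)|z|$. Thus, for small $\varepsilon$, every coupling satisfies
\[
 \E|W_j-Z_j|\ge\bigl|\E e^{\mathrm iW_j}-e^{-1/2}\bigr|\ge ca_j,\qquad j=1,\dots,d .
\]
By Jensen's inequality, $\E|W-Z|\ge c|a|\ge c\Lambda(m)/2$.
\end{proof}

\begin{remark}
In the $\ell_1$ norm, the same examples have distance at least $c\sum_ja_j=c\int(r\wedge1)\,m(dr)$. Their summands lie on the coordinate axes, so the bound of Theorem~\ref{th:norm} is at most $6.5\int(r\wedge1)\,m(dr)$. Theorem~\ref{th:norm} is therefore also attained, up to an absolute constant, for every $m$. We do not obtain a bound that is sharp for each individual norm. Nor do we claim that the term $T_p$ has the exact order when $p>1$.
\end{remark}

\section{Proofs}\label{sc:proofs}

The standard inequalities (I1)--(I5) used below are stated in Section~\ref{sc:app}.

Under (Ind) we may assume that the sum is finite. Otherwise, merge $X_{n+1},X_{n+2},\dots$ into one summand $X^*$ and let $n\to\infty$. Then $\E|X^*|^2\to0$, and if $T_p<\infty$, also $\E\|X^*\|^p\to0$ by (I2). So the contribution of $X^*$ to each bound vanishes, and \eqref{eq:hyp} holds for large $n$ with $2\lambda$ in place of $\lambda$.

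\subsection{Gaussian smoothing}

Put $P_tf(w)=\E f(w+\sqrt tZ)$, and let $\gamma_S$ be the density of $N(0,S)$. Let $c_k$ be the $L^1$ norm of the $k$th derivative of the standard normal density on $\R$. Then
\[
 c_1=\frac2{\sqrt{2\pi}}<0.798,\qquad c_2=\frac4{\sqrt{2\pi e}}<0.968,\qquad c_3=\frac{2+8e^{-3/2}}{\sqrt{2\pi}}<1.511 .
\]

\begin{lemma}\label{lm:smooth}
If $f$ is $1$-Lipschitz for $\|\cdot\|$, then
$|\partial_x\partial_{y_1}\cdots\partial_{y_k}P_tf|\le c_k\,t^{-k/2}\,\|x\|\,|y_1|\cdots|y_k|$.
\end{lemma}

\begin{proof}
We have $\partial_xP_tf=P_t\partial_xf$ and $|\partial_xf|\le\|x\|$ almost everywhere. If all the $y_j$ are equal, move their derivatives onto the normal density. The general case follows from (I1).
\end{proof}

\subsection{Proof of Theorem~\ref{th:abstract}}

Write
\[
 \pi=|\breve\mu|_\wedge,\qquad\rho_\xi=\beta_1^{(\xi)}+\sqrt{\beta_2^{(\xi)}},\qquad
 \beta=\int(\rho_\xi\wedge1)\,\pi(d\xi),\qquad\delta=\W_1(W,Z)<\infty .
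\]
Let $H_\xi$ be the symmetric part of $d\breve\mu/d\pi$, and let $\bar H_\xi=(H_\xi^2)^{1/2}$, so that $\tr\bar H_\xi\le1$. Let $b_\xi=\nu_\xi(\Xi)$, so that $|b_\xi|\le\rho_\xi$. The smoothing will be governed by the positive semidefinite matrix
\[
 N=\int_{\{\rho_\xi\le1\}}|b_\xi|\,\bar H_\xi\,\pi(d\xi),\qquad\tr N\le\beta .
\]
Take a $1$-Lipschitz function $f$ and put $f_0=\E f(\,\cdot+NZ)$. Then $f_0$ is $1$-Lipschitz and $|f-f_0|\le(\tr N^2)^{1/2}\le\beta$.

For $0<s<1$, let $\bar s=\sqrt{1-s^2}$ and $g_s(w)=P_{s^2}f_0(\bar sw)$. The heat equation gives $\frac d{ds}g_s(w)=s\bar s^{-2}(\Delta g_s(w)-\langle w,\nabla g_s(w)\rangle)$. Applying (Z) to linear functions gives $\breve\mu(\Xi)=I_d$. Applying it to the partial derivatives of $g_s$ and integrating over $s$, we obtain
\begin{equation}\label{eq:stein}
 \E f_0(Z)-\E f_0(W)=\int_0^1s\int_\Xi\bigl(\E k_{\xi,s}(W)-\E k_{\xi,s}(V_\xi)\bigr)\,\pi(d\xi)\,ds,
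\end{equation}
where $k_{\xi,s}(w)=\tr[H_\xi(\nabla^2P_{s^2}f_0)(\bar sw)]$. By Lemma~\ref{lm:smooth}, $k_{\xi,s}$, its gradient and the operator norm of its Hessian are bounded by $c_1/s$, $c_2/s^2$ and $c_3/s^3$, respectively.

The pairs $(\xi,s)$ with $s<\rho_\xi$ therefore contribute at most $2c_1\beta$ to \eqref{eq:stein}. For $s\ge\rho_\xi$, apply (Px) to $k_{\xi,s}$ and then to its directional derivatives. This gives
\[
 \bigl|\E k_{\xi,s}(W)-\E k_{\xi,s}(V_\xi)-\E\partial_{b_\xi}k_{\xi,s}(W)\bigr|\le c_3\beta_2^{(\xi)}s^{-3}\le c_3\rho_\xi^2s^{-3},
\]
and these errors contribute at most $c_3\beta$. Consequently,
\begin{equation}\label{eq:q}
 |\E f(W)-\E f(Z)|\le C\beta+\int_0^1s\,|\E q_s(W)|\,ds,\qquad
 q_s:=\int_{\{\rho_\xi\le s\}}\partial_{b_\xi}k_{\xi,s}\,\pi(d\xi).
\end{equation}

We estimate $\E q_s(W)$ in two ways. First, $q_s$ has Lipschitz constant at most $c_3\beta s^{-3}$. Since $\E(\nabla^3P_{s^2}f_0)(\bar sZ)=\nabla^3P_1f_0(0)$, we also have $|\E q_s(Z)|\le c_2\beta$. Thus
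\begin{equation}\label{eq:q1}
 |\E q_s(W)|\le c_2\beta+c_3\beta\delta s^{-3}.
\end{equation}

Second, let $S=N^2+s^2I_d$ and $R\sim N(0,S)$. Two integrations by parts give
\[
 q_s(w)=\bar s\,\E\Bigl\langle\nabla f(\bar sw+R),\int_{\{\rho_\xi\le s\}}b_\xi\Theta_\xi\,\pi(d\xi)\Bigr\rangle,\qquad
 \Theta_\xi=\tr\bigl[H_\xi(S^{-1}RR^TS^{-1}-S^{-1})\bigr].
\]
We have $\E\Theta_\xi\Theta_\eta=2\tr(H_\xi S^{-1}H_\eta S^{-1})$. As $-\bar H_\xi\preceq H_\xi\preceq\bar H_\xi$, this is at most $2\tr(\bar H_\xi S^{-1}\bar H_\eta S^{-1})$ in absolute value. If $n_j$ are the eigenvalues of $N$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:q2}
 |q_s(w)|^2\le2\tr(NS^{-1}NS^{-1})=\sum_j\frac{2n_j^2}{(n_j^2+s^2)^2}\le\sum_j\frac{n_j}{s^3}\le\frac\beta{s^3}.
\end{equation}

In \eqref{eq:q}, use \eqref{eq:q2} for $s\le\delta$ and \eqref{eq:q1} for $s>\delta$. Taking the supremum over $f$, we get $\delta\le C\beta+2\sqrt{\beta\delta}$. Hence $\delta\le C\beta$. \qed

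\subsection{Proof of Theorem~\ref{th:norm}}

For $0\le t\le1$, let $\omega$ take the values $0,1,2$, with
\[
 \Pp(\omega=1)=(1-2t)_+,\qquad\Pp(\omega=2)=\tfrac14\min\{t,1-t\}.
\]
Then $\E\omega^2=1-t$ for all $t$, and $\E\omega^3=1$ for $t\le\frac12$. Let $\omega_i$ be independent copies of $\omega$, independent of the summands. For $f$ which is $1$-Lipschitz for $\|\cdot\|$, put $\Phi(t)=\E P_tf(\sum_i\omega_iX_i)$. This function is continuous, and it runs from $\Phi(0)=\E f(W)$ to $\Phi(1)=\E f(Z)$.

Fix $t\in(0,1)\setminus\{\frac12\}$ and an index $i$. Write $X=X_i$, let $X'$ be an independent copy of $X$, and set
\[
 g(x)=\E P_tf\Bigl(x+\sum_{j\ne i}\omega_jX_j\Bigr),\qquad y(s)=g(sX),\qquad a=\frac{|X|}{\sqrt t},\qquad a'=\frac{|X'|}{\sqrt t}.
\]
To compute $\Phi'(t)$, differentiate the laws of the $\omega_i$ and use the heat equation, writing the Laplacian as $\sum_i\E\partial^2_{X_i'}$. Since $\E y'(0)=0$, the result is the sum over $i$ of $\E A+\E B$, where
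\begin{align*}
 A&=\begin{cases}
 -2(y(1)-y(0))+\frac14(y(2)-y(0))+\frac32y'(0)+\frac12y''(0),&t<\frac12,\\[2pt]
 -\frac14\bigl(y(2)-y(0)-2y'(0)-2y''(0)\bigr),&t>\frac12,
 \end{cases}\\
 B&=\tfrac12\bigl(\partial_{X'}^2g(\omega X)-\partial_{X'}^2g(0)\bigr).
\end{align*}
By Lemma~\ref{lm:smooth}, $|y^{(k+1)}|\le c_k\|X\|a^k$.

\emph{The term $A$.} For $t<\frac12$, the functional $A$ vanishes on cubic polynomials. Taylor's formula gives
\[
 A=\tfrac12y''(0)+\int_0^2\bigl[\tfrac14(2-s)-2(1-s)_+\bigr]y''(s)\,ds
  =\frac16\int_0^2\bigl[\tfrac14(2-s)^3-2(1-s)_+^3\bigr]y^{(4)}(s)\,ds .
\]
The two brackets have $L^1$ norms $\frac{11}{14}$ and $\frac12$. Hence $|A|\le\|X\|\min\{\frac97c_1a,\frac1{12}c_3a^3\}$. For $t>\frac12$, Taylor's formula gives $|A|\le\|X\|\min\{c_1a,\frac13c_2a^2\}$.

\emph{The term $B$.} On $\{a'>1\}$ we use $|B|\le c_1\|X'\|a'$. On $\{a'\le1\}$ we subtract $\frac12\omega\,\partial_X\partial_{X'}^2g(0)$, which has mean zero given $(\omega,X')$. The remainder is at most $\frac14\omega^2\sup|\partial_X^2\partial_{X'}^2g|$. Apply Lemma~\ref{lm:smooth} with $x$ equal to the longer of $X$ and $X'$ in the Euclidean norm. The remainder is then at most
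\[
 \tfrac14c_3\omega^2\|X'\|a'^3\quad\text{if }a\le a',\qquad\qquad
 \tfrac14c_3\omega^2\|X\|\min\{a,a^3\}\quad\text{if }a>a'.
\]

Recall that $\E\omega^2\le1$ and that $X'$ has the law of $X$. Adding the estimates, we obtain $|\E A+\E B|\le\E[\|X\|\theta_t]$, where
\[
 \theta_t=2.21\,a\,\one_{\{a>1\}}+\bigl(0.89\,a^3+0.33\,a^2\one_{\{t>1/2\}}\bigr)\one_{\{a\le1\}} .
\]
Since $\theta_t\le2.21a$, we have $\int_0^1\theta_t\,dt\le4.42|X|$. Moreover, $\int_0^\infty a\one_{\{a>1\}}dt=\int_0^\infty a^3\one_{\{a\le1\}}dt=2|X|^2$, so
\[
 \int_0^1\theta_t\,dt\le(4.42+1.78+0.33\log2)|X|^2\le6.5|X|^2 .
\]
Summing over $i$ and using Kantorovich duality completes the proof. \qed

\subsection{Bounds for the small and the large parts}

From now on, $\|\cdot\|$ comes from an inner product. The first lemma is a conditional form of the transport inequality of \cite{FSWW}. The martingale property behind it goes back to work on the F\"ollmer drift; see Lehec~\cite{Leh}.

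\begin{lemma}\label{lm:follmer}
Let $p\ge2$, let $\HH$ be a $\sigma$-field, and let $Y\in L^p$ satisfy $\E[Y\mid\HH]=0$. Let $G$ be standard normal and independent of $(Y,\HH)$, and put
\[
 u_t=\E\bigl[Y-G/\sqrt t\bigm|Y+\sqrt tG,\ \HH\bigr].
\]
Then, on an extension of the probability space, there is a standard normal $Z$ independent of $\HH$ such that
\[
 \|Y-Z\|_{L^p}^2\le C_p\int_0^\infty\frac t{(1+t)^3}\,\|u_t\|_{L^p}^2\,dt .
\]
\end{lemma}

\begin{proof}
Let $b$ be a standard Brownian bridge in $\R^d$, independent of $(Y,\HH)$. Put $U_s=sY+b_s$ and $\mathcal F_s=\HH\vee\sigma(U_r:r\le s)$. In the larger filtration generated by $\HH$, $Y$ and $b$, the process $Y-b_s/(1-s)$ is a martingale, and $U$ is a Brownian motion plus the time integral of this martingale. Therefore
\[
 v_s=\E\bigl[Y-b_s/(1-s)\bigm|\mathcal F_s\bigr]
\]
is an $\mathcal F$-martingale with $v_0=0$. By L\'evy's characterization, $U_s-\int_0^sv_r\,dr$ is an $\mathcal F$-Brownian motion. Its value $Z$ at time $1$ is independent of $\HH$, and $Y-Z=\int_0^1v_s\,ds$. The integral converges in $L^p$, because $\|v_s\|_{L^p}=O((1-s)^{-1/2})$.

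The process $(U_r-rU_s/s)_{r\le s}$ is independent of $(Y,\HH,b_s)$. So in the definition of $v_s$ it is enough to condition on $U_s$ and $\HH$. Hence $v_s$ has the law of $u_t$ with $t=(1-s)/s$.

Let $s_k=1-2^{-k}$ and $d_k=\int_{s_k}^1(v_{s\wedge s_{k+1}}-v_{s_k})\,ds$ for $k\ge0$. These are martingale differences with sum $Y-Z$, and $\|d_k\|_{L^p}\le2^{1-k}\|v_{s_{k+1}}\|_{L^p}$. Since $\|v_s\|_{L^p}$ is non-decreasing, (I3) gives
\[
 \|Y-Z\|_{L^p}^2\le C_p\int_0^1(1-s)\|v_s\|_{L^p}^2\,ds .
\]
Substitute $s=1/(1+t)$.
\end{proof}

\begin{proposition}\label{pr:small}
Let $p\ge2$. Let $(\HH_i,Y_i,Y_i')$ be finitely many independent triples, where $Y_i,Y_i'\in L^p$ are conditionally independent, identically distributed and centred given the $\sigma$-field $\HH_i$. Suppose that $Y=\sum_iY_i$ has covariance $I_d$. Put $D_i=Y_i'-Y_i$ and
\[
 B_p=\Bigl(\sum_i\E\bigl[\|D_i\|^p(|D_i|\wedge1)^p\bigr]\Bigr)^{1/p}.
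\]
Then there is a standard normal $Z$, independent of $\HH=\bigvee_i\HH_i$, with $\|Y-Z\|_{L^p}\le C_p(B_2+B_p)$.
\end{proposition}

\begin{proof}
Let $G$ be standard normal and independent of all the triples. Fix $t>0$ and put
\[
 V=Y+\sqrt tG,\qquad s_i=\frac{\langle D_i,G\rangle}{\sqrt t},\qquad a_i=\frac{|D_i|}{\sqrt t},\qquad
 \tau_i=\tanh\Bigl(\frac{s_i}2-\frac{a_i^2}4\Bigr).
\]
Given all the triples, $V$ has the density $\gamma=\gamma_{tI_d}(v-Y)$. Interchanging $Y_i$ and $Y_i'$ turns it into $\gamma'=\gamma_{tI_d}(v-Y-D_i)$, and $\gamma'/\gamma=e^{s_i-a_i^2/2}$ at $v=V$. Thus $\gamma\cdot(1+\tau_i)=2\gamma\gamma'/(\gamma+\gamma')$ is unchanged by the interchange, while $D_i$ changes sign. The interchange preserves the conditional law of the triples given $\HH$. Hence
\[
 \E\bigl[D_i(1+\tau_i)\bigm|V,\HH\bigr]=0 .
\]
Since $\E[D_i\mid V,\HH]=-\E[Y_i\mid V,\HH]$, it follows that
\begin{equation}\label{eq:barker}
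 u_t=\E\bigl[F+A(G)\bigm|V,\HH\bigr],
\end{equation}
where
\[
 F=\sum_i\bigl(D_i\tau_i-\E[D_i\tau_i\mid G]\bigr),\qquad A(G)=\sum_i\E[D_i\tau_i\mid G]-\frac G{\sqrt t}.
\]

\emph{The term $F$.} Given $G$, it is a sum of independent centred vectors. For fixed $D_i$, the $L^p$ norm of $\tau_i$ over $G$ is at most
\[
 C_p(a_i\wedge1)\le C_p(|D_i|\wedge1)\max\{1,t^{-1/2}\}.
\]
Apply (I2) conditionally on $G$, and then Minkowski's inequality in $L^{p/2}$. This gives
\begin{equation}\label{eq:F}
 \|F\|_{L^p}^2\le C_p\max\{1,t^{-1}\}(B_2^2+B_p^2).
\end{equation}

\emph{The term $A(G)$.} Each $D_i$ is symmetric, and $\sum_i\E D_iD_i^T=2I_d$. Therefore $A(G)=\sum_i\E[D_i\psi(s_i,a_i)\mid G]$ with
\[
 \psi(s,a)=\tfrac12\tanh\Bigl(\frac s2-\frac{a^2}4\Bigr)+\tfrac12\tanh\Bigl(\frac s2+\frac{a^2}4\Bigr)-\frac s2 .
\]
The function $\psi$ is odd in $s$, so $\E A(G)=0$. Its derivative $\psi'$ in $s$ satisfies $|\psi'|\le\min\{1,s^2+a^4\}$, because $\tanh'=1-\tanh^2$. Write $\psi_i'=\psi'(s_i,a_i)$, and let $G'$ be an independent copy of $G$.

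Given $G$, the vector $\nabla A(G)G'$ is centred normal. For any $\theta\in\R^d$, the conditional variance of its scalar product with $\theta$ equals
\[
 \frac1t\Bigl|\sum_i\E\bigl[\langle\theta,D_i\rangle\psi_i'D_i\bigm|G\bigr]\Bigr|^2
 \le\frac2t\sum_i\E\bigl[\langle\theta,D_i\rangle^2\psi_i'^2\bigm|G\bigr].
\]
This is Bessel's inequality: test against a unit vector, and use the Cauchy--Schwarz inequality and $\sum_i\E D_iD_i^T=2I_d$. Sum over vectors $\theta_j$ with $\|x\|^2=\sum_j\langle\theta_j,x\rangle^2$. For fixed $D_i$, the $L^{p/2}$ norm of $\psi_i'^2$ over $G$ is at most $C_p\min\{1,a_i^4\}$. So (I4), (I5) and Minkowski's inequality give
\begin{equation}\label{eq:A}
 \|A(G)\|_{L^p}^2\le\frac{C_p}t\sum_i\E\bigl[\|D_i\|^2\min\{1,|D_i|^4t^{-2}\}\bigr].
\end{equation}

Finally, insert \eqref{eq:barker}--\eqref{eq:A} into Lemma~\ref{lm:follmer}, and note that
\[
 \int_0^\infty\frac{\max\{t,1\}}{(1+t)^3}\,dt<\infty,\qquad
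 \int_0^\infty\frac{\min\{1,r^4t^{-2}\}}{(1+t)^3}\,dt\le2(r\wedge1)^2 .\qedhere
\]
\end{proof}

We turn to the large parts, starting with a single summand.

\begin{lemma}\label{lm:one}
Let $X$ be centred, with $|X|\le2$ and $\Sigma=\Var(X)\preceq\frac12I_d$. Let $G_0\sim N(0,I_d-\Sigma)$ be independent of $X$. Then, for $p\ge1$,
\[
 \Wn_p(X+G_0,Z)\le C_p\,\E\bigl[\|X\|(|X|^2+\E|X|^2)\bigr].
\]
\end{lemma}

\begin{proof}
We may assume $p\ge2$. Use Lemma~\ref{lm:follmer} with $Y=X+G_0$ and trivial $\HH$. The vector $R=G_0+\sqrt tG$ is $N(0,S)$, with $S=(1+t)I_d-\Sigma\succeq\frac12I_d$, and $\E[G_0-G/\sqrt t\mid R]=-\Sigma S^{-1}R$. Put
\[
 e_v(x)=\frac{\gamma_S(v-x)}{\gamma_S(v)}=\exp\bigl(\langle x,S^{-1}v\rangle-\tfrac12\langle x,S^{-1}x\rangle\bigr).
\]
The density of $V=X+R$ is $\gamma_S(v)\E e_v(X)$, and $\E e_v(X)\ge e^{-4}$ by Jensen's inequality. By Bayes' formula, on $\{V=v\}$ we have $u_t=J(v)/\E e_v(X)$, where
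\[
 J(v)=\E[Xe_v(X)]-\Sigma\,\E\nabla e_v(X)=\E\Bigl[X\int_0^1\bigl(\partial_Xe_v(rX)-\partial_Xe_v(X')\bigr)dr\Bigr]
\]
and $X'$ is an independent copy of $X$. Hence $\|u_t\|_{L^p}\le e^4\|J(R)\|_{L^p}$.

For $|z|\le2$, H\"older's inequality shows that
\[
 \partial_x\partial_ye_R(z)=e_R(z)\bigl[\langle x,S^{-1}(R-z)\rangle\langle y,S^{-1}(R-z)\rangle-\langle x,S^{-1}y\rangle\bigr]
\]
has $L^p$ norm at most $C_p|x||y|$. Integrating along the segment from $X'$ to $rX$, we get $\|u_t\|_{L^p}\le C_p\E[\|X\||X|(|X|+|X'|)]$ for all $t$. The claim follows, since $2|X||X'|\le|X|^2+|X'|^2$.
\end{proof}

\begin{proposition}\label{pr:large}
Let $M=\sum_iM_i$ be a finite sum of independent centred vectors with $\sum_i\E|M_i|^2\le\frac14$. Let $G_1\sim N(0,I_d-\Var M)$ be independent of the $M_i$. Put
\[
 \kappa_i=\E\bigl[h(M_i)(|M_i|^2+\E|M_i|^2)\bigr],\qquad\kappa=\sum_i\kappa_i,\qquad
 \tau^p=\sum_i\E\bigl[\|M_i\|^p;|M_i|>1\bigr].
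\]
Then $\Wn_p(M+G_1,Z)\le C_p(\kappa+\tau)$ for $p\ge1$.
\end{proposition}

\begin{proof}
Let $\mu_i=\E[M_i;|M_i|>1]$ and $N_i=M_i\one_{\{|M_i|\le1\}}+\mu_i$. The $N_i$ are centred, and
\begin{equation}\label{eq:mu}
 |\mu_i|\le\E|M_i|^2\le\tfrac14,\qquad\|\mu_i\|\le\E\bigl[\|M_i\||M_i|;|M_i|>1\bigr]\le\kappa_i .
\end{equation}
By (I2) for the non-negative variables $\|M_i\|\one_{\{|M_i|>1\}}$, we have $\|M-\sum_iN_i\|_{L^p}\le C_p(\kappa+\tau)$. Also,
\[
 Q_i:=\Var M_i-\Var N_i=\E[M_iM_i^T;|M_i|>1]+\mu_i\mu_i^T\succeq0 .
\]
Put $Q=\sum_iQ_i$.

In $\sum_iN_i+G_1$, replace the $N_i$ one at a time by independent normal vectors with the same covariances. As $\Var G_1\succeq\frac34I_d$, we can split off from $G_1$ an independent $N(0,\frac12I_d-\Var N_i)$ component. Adding a common independent summand does not increase $\Wn_p$. So Lemma~\ref{lm:one}, applied to $\sqrt2N_i$, bounds the cost of the $i$th replacement by
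\[
 C_p\E\bigl[\|N_i\|(|N_i|^2+\E|N_i|^2)\bigr]\le C_p\kappa_i .
\]
In the last step we used \eqref{eq:mu} and $\E|N_i|^2\le\E|M_i|^2$. The final law is $N(0,I_d-Q)$.

It remains to couple $(I_d-Q)^{1/2}Z$ with $Z$. Their difference is normal, with covariance at most $Q^2$. By (I5) and \eqref{eq:mu}, its $L^p$ norm is at most $C_p\|QZ\|_{L^2}\le C_p\sum_i\|Q_iZ\|_{L^2}\le C_p\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hilbert}}

By rescaling the norm, we may assume $\lambda=1$. We may also assume $T_p<\infty$, so that each $X_i$ is in $L^p$. If $|x|>1$ and $\|x\|>1$, then $|x|^2\varphi(h(x))=\min\{|x|\|x\|,\|x\|^2\}\ge\|x\|$. This proves $T_1\le1$.

\emph{The splitting.} Write $h_i=h(X_i)$ and $L_i=\{h_i>8\}$. By \eqref{eq:hyp},
\begin{equation}\label{eq:three}
 \sum_i\E[w_ih_i;L_i]\le1,\qquad\sum_i\E[w_i;L_i]\le\tfrac18,\qquad\sum_i\E[w_ih_i^2;L_i^c]\le8 .
\end{equation}
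Call $i$ \emph{good} if $\Pp(L_i)\le\frac12$, and \emph{bad} otherwise. Put $S_i=L_i^c$ for good $i$, and $S_i=\emptyset$ for bad $i$. Define $M_i=X_i$ outside $S_i$, and $M_i=\bar x_i:=\E[X_i\mid S_i]$ on $S_i$. With $\HH_i=\sigma(\one_{S_i},M_i)$, we have $M_i=\E[X_i\mid\HH_i]$. Put $Y_i=X_i-M_i$, $M=\sum_iM_i$ and $Y=\sum_iY_i$.

For good $i$, we have $\Pp(S_i)\bar x_i=-\E[X_i;L_i]$. So $\Pp(S_i)|\bar x_i|^2\le\E[|X_i|^2;L_i]$ by the Cauchy--Schwarz inequality. For bad $i$, we have $\sigma_i^2\le2\E[w_i;L_i]<1$, so $\E|M_i|^2=\sigma_i^2$. In both cases $\E|M_i|^2\le2\E[w_i;L_i]$. Therefore
\[
 \sum_i\E|M_i|^2\le\tfrac14,\qquad\E|M_i|^2\le\sigma_i^2,\qquad
 \Gamma:=\Var Y=I_d-\Var M\succeq\tfrac34I_d .
\]

\emph{The small parts.} Let $Y_i'$ be a conditionally independent copy of $Y_i$ given $\HH_i$. The difference $D_i=Y_i'-Y_i$ vanishes outside $S_i$. On $S_i$, it is the difference of two independent copies of $X_i$ conditioned on $S_i$, an event of probability at least $\frac12$. Hence, for $q\ge2$,
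\[
 \E\bigl[\|D_i\|^q(|D_i|\wedge1)^q\bigr]\le\E\bigl[\|D_i\|^q(|D_i|^2\wedge1)\bigr]
 \le C_q\,\E\bigl[\|X_i\|^q\bigl((|X_i|^2\wedge1)+\sigma_i^2\bigr);L_i^c\bigr].
\]
On $L_i^c$, the last integrand is at most $8^{q-2}w_ih_i^2$ if $|X_i|\le1$. If $|X_i|>1$, it is at most $2\|X_i\|^q$, and this is at most $2w_ih_i^2$ when $q=2$ or $\|X_i\|\le1$. By \eqref{eq:three}, $B_2\le C$, and $B_p\le C_p(1+T_p)$ for $p>2$.

Apply Proposition~\ref{pr:small} with the exponent $\max\{p,2\}$ to the vectors $\Gamma^{-1/2}Y_i$ and the norm $\|\Gamma^{1/2}\cdot\|$. The change of variables increases Euclidean lengths by a factor of at most $2/\sqrt3$. We obtain $G_1\sim N(0,\Gamma)$, independent of the $M_i$, with
\begin{equation}\label{eq:step1}
 \|W-(M+G_1)\|_{L^p}\le C_p(1+T_p).
\end{equation}

\emph{The large parts.} We estimate the quantity $\kappa_i$ of Proposition~\ref{pr:large}. The event $L_i$ contributes at most $\E[w_ih_i;L_i]$. For bad $i$, its complement contributes at most
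\[
 16\sigma_i^2\le32\,\E[w_i;L_i]\le4\,\E[w_ih_i;L_i].
\]
For good $i$, we have $|\bar x_i|^2\le2\E|M_i|^2\le2\sigma_i^2$. So the complement contributes at most
\[
 3\sigma_i^2\,\Pp(S_i)\|\bar x_i\|\le3\sigma_i^2\,\E[\|X_i\|;L_i]\le3\,\E[w_ih_i;L_i],
\]
where we used $\sigma_i^2\max\{1,|X_i|\}\le w_i$. By \eqref{eq:three}, $\kappa\le5$.

Since $|\bar x_i|<1$, the inequality $|M_i|>1$ forces $M_i=X_i$. Thus $\tau^p\le T_p^p+\sum_i\Pp(|M_i|>1)\le T_p^p+1$. Proposition~\ref{pr:large} gives $\Wn_p(M+G_1,Z)\le C_p(1+T_p)$. Together with \eqref{eq:step1}, this proves the theorem. \qed

\section{Appendix: standard inequalities}\label{sc:app}

In (I2)--(I5), $\|\cdot\|$ comes from an inner product. No constant depends on the dimension.
\begin{description}
\item[(I1)] (Banach~\cite{Ban}.) A symmetric multilinear form $T$ on a Euclidean space satisfies
\[
 \sup_{|y_j|\le1}|T(y_1,\dots,y_k)|=\sup_{|y|\le1}|T(y,\dots,y)| .
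\]
\item[(I2)] (Rosenthal~\cite{Ros}, Pinelis~\cite{Pin}.) For independent centred vectors $U_i$ and $p\ge2$,
\[
 \E\Bigl\|\sum_iU_i\Bigr\|^p\le C_p\Bigl[\Bigl(\sum_i\E\|U_i\|^2\Bigr)^{p/2}+\sum_i\E\|U_i\|^p\Bigr].
\]
For independent real $U_i\ge0$ and $p\ge1$, $\E(\sum_iU_i)^p\le C_p[(\sum_i\E U_i)^p+\sum_i\E U_i^p]$.
\item[(I3)] (Burkholder~\cite{Bur}, combined with Minkowski's inequality.) For martingale differences $d_k$ and $p\ge2$, $\|\sum_kd_k\|_{L^p}^2\le C_p\sum_k\|d_k\|_{L^p}^2$.
\item[(I4)] (Pisier~\cite{Pis}.) If $A\colon\R^d\to\R^d$ is $C^1$ with bounded derivative and $G,G'$ are independent standard normal vectors, then $\|A(G)-\E A(G)\|_{L^p}\le\frac\pi2\|\nabla A(G)G'\|_{L^p}$ for $p\ge1$.
\item[(I5)] A centred normal vector $U$ satisfies $\|U\|_{L^p}\le C_p\|U\|_{L^2}$. For $p\ge2$, this follows by applying Minkowski's inequality in $L^{p/2}$ to the sum of the squared coordinates.
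\end{description}

\begin{thebibliography}{99}\small
\bibitem{Ban} S.~Banach, \"Uber homogene Polynome in $(L^2)$, \emph{Studia Math.} 7 (1938), 36--44.
\bibitem{Bar} A.~A.~Barker, Monte Carlo calculations of the radial distribution functions for a proton-electron plasma, \emph{Austral. J. Phys.} 18 (1965), 119--133.
\bibitem{Bob} S.~G.~Bobkov, Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances, \emph{Probab. Theory Related Fields} 170 (2018), 229--262.
\bibitem{Bon} T.~Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, \emph{Probab. Theory Related Fields} 178 (2020), 827--860.
\bibitem{Bur} D.~L.~Burkholder, Sharp inequalities for martingales and stochastic integrals, \emph{Ast\'erisque} 157--158 (1988), 75--94.
\bibitem{CF} Z.-J.~Cai and X.~Fang, Third-moment $p$-Wasserstein bounds for self-normalized central limit theorems, arXiv:2612.12753 (2026).
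\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, \emph{Ann. Probab.} 48 (2020), 2494--2524.
\bibitem{FKS} X.~Fang, Y.~Koike and Z.-Y.~Su, Martingale central limit theorems in $p$-Wasserstein distance, arXiv:2609.11557 (2026).
\bibitem{FSWW} X.~Fang, Z.-Y.~Su, J.~Wang and X.~Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354 (2026).
\bibitem{Leh} J.~Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.
\bibitem{Mam} E.~Mammen, Bootstrap and wild bootstrap for high dimensional linear models, \emph{Ann. Statist.} 21 (1993), 255--285.
\bibitem{Pin} I.~Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{Pis} G.~Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
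\bibitem{Rai} M.~Rai\v c, A multivariate central limit theorem for Lipschitz and smooth test functions, arXiv:1812.08268 (2018).
\bibitem{Rio} E.~Rio, Upper bounds for minimal distances in the central limit theorem, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 802--817.
\bibitem{Ros} H.~P.~Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970), 273--303.
\bibitem{Ruan} Y.~Ruan, Simultaneous coordinate-wise Wasserstein central limit theorem in high dimensions, arXiv:2611.33258 (2026).
\bibitem{Zhai} A.~Zhai, A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate, \emph{Probab. Theory Related Fields} 170 (2018), 821--845.
\bibitem{ZX} Y.~Zhang and Q.~Xie, Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains, arXiv:2601.08184 (2026).
\bibitem{Zhi} M.~Zhilova, Nonclassical Berry--Esseen inequalities and accuracy of the bootstrap, \emph{Ann. Statist.} 48 (2020), 1922--1939.
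\end{thebibliography}

\end{document}
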